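\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\setlist[enumerate,1]{wide, label=\textbf{(\roman*)}, labelindent=0pt, itemsep=.05in}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\dF}{\dim_{\rm F}}
\newcommand{\dH}{\dim_{\rm H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[2]{\smallskip\noindent{\it Step #1: #2.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp Fourier decay on fractional Brownian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
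Let $B:\R^N\to\R^d$ be a fractional Brownian motion with Hurst parameter $H\in(0,1)$. We prove that the graph of $B$ over any fixed Borel set $E$ has almost surely the same Fourier dimension as $E$. For the graph over the unit cube we find the optimal rate of Fourier decay, which is $|z|^{-N/2}\sqrt{\log|z|}$. Lifts of smooth densities have this rate, with an explicit constant, and no probability measure on the graph has a better one. We also compute the Fourier spectrum of the graph. The proofs rely on a Khintchine type inequality for oscillatory integrals of $B$ and on Riesz products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a Borel set $A\subset\R^n$, write $\mathcal P(A)$ for the Borel probability measures giving full mass to $A$. With the normalization $\hat\nu(z)=\int e^{iz\cdot x}d\nu(x)$, the Fourier dimension of $A$ is
\[
\dF A=\sup\big\{\beta\in[0,n]:\ \exists\,\nu\in\mathcal P(A),\ |\hat\nu(z)|\lesssim|z|^{-\beta/2}\big\}.
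\]
Here $\lesssim$ stands for an inequality up to a constant, and $\lesssim_\omega$ will allow the constant to be random. One always has $\dF A\le\dH A$, and $A$ is a \emph{Salem set} if equality holds. The two dimensions are joined by Fraser's \emph{Fourier spectrum} \cite{F24}. For $\theta\in(0,1]$, the number $\dF^\theta A$ is the supremum of those $s\in[0,n]$ for which some $\nu\in\mathcal P(A)$ satisfies
\[
\mathcal J_{s,\theta}(\nu):=\int_{|z|\ge1}|\hat\nu(z)|^{2/\theta}|z|^{s/\theta-n}dz<\infty
\]
(with $\sup\emptyset=0$). It is nondecreasing in $\theta$, and $\dF A\le\dF^\theta A\le\dF^1A=\dH A$.

We study these quantities for a fractional Brownian motion $B:\R^N\to\R^d$ with Hurst parameter $H\in(0,1)$. This is a continuous centered Gaussian field with $B_0=0$, whose coordinates are independent and satisfy $\E|B^k_t-B^k_s|^2=|t-s|^{2H}$. Set
\[
G_E(B)=\{(t,B_t):t\in E\},\qquad G(B)=G_{[0,1]^N}(B).
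\]
A measure $\mu$ on $\R^N$ lifts to a measure $\mu_G$ on the graph, with
\[
\hat\mu_G(z)=\int e^{i(\tau\cdot t+\xi\cdot B_t)}d\mu(t),\qquad z=(\tau,\xi)\in\R^N\times\R^d .
\]
Kahane \cite{K85} showed that $B$ maps compact sets to Salem sets, and the same question for graphs was raised in \cite{K93,SX06}. The following is known.
\begin{enumerate}[label=\textbf{(\arabic*)}]
\item Fraser, Orponen and Sahlsten \cite{FOS14} proved that graphs over $[0,1]$ have Fourier dimension at most $1$. Over $[0,1]^N$ the bound is $N$, see \cite[Theorem 6.10]{M15}.
\item Let $N=d=1$. For $H=1/2$, Fraser and Sahlsten \cite{FS18} obtained the bound $|\hat\mu_G(z)|\lesssim_\omega|z|^{-1/2}\sqrt{\log|z|}$ for the lift of Lebesgue measure on $[0,1]$. The equality $\dF G(B)=1$ was then proved by Lai and Lee \cite{LL25} for $H>1/2$ and by Lee and Tindel \cite{LT25} for $H<1/2$. Both papers bound moments by integrating by parts on simplexes.
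\item Fraser and de Orellana \cite{FdO26} computed the Fourier spectrum of the lift of Lebesgue measure to the graph of the additive Brownian sheet, a sum of $N$ independent one-parameter Brownian motions. That graph has Fourier dimension $2$ when $N=2$. They suggest that the value may be $N$ in general, and that one should lift a smooth density to see it.
\end{enumerate}

Our first result extends the theorem of \cite{LT25} to all dimensions and all parameter sets.

\begin{theorem}\label{th:main}
Let $N,d\ge1$ and $H\in(0,1)$. For every nonempty Borel set $E\subset\R^N$,
\[
\dF G_E(B)=\dF E\quad\text{almost surely.}
\]
In particular $\dF G(B)=N$ almost surely.
\end{theorem}

We next determine what happens at the critical exponent. Let $p$ be the density on $\R^N$ of the isotropic stable law with $\hat p(u)=e^{-|u|^{2H}/2}$. For a measure $\nu$ on $\R^{N+d}$, put
\[
\mathscr L(\nu)=\limsup_{|z|\to\infty}\frac{|z|^N|\hat\nu(z)|^2}{\log|z|}.
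\]

\begin{theorem}\label{th:rate}
Let $N,d\ge1$ and $H\in(0,1)$.
\begin{enumerate}
\item Let $d\mu=\phi\,dt$, where $\phi$ is a bounded, compactly supported probability density on $\R^N$ with $|\hat\phi(\tau)|^2\lesssim|\tau|^{-\beta}$ for some $\beta>N$. Then almost surely
\[
\mathscr L(\mu_G)=(N+dH)\,\kappa,\qquad\text{where}\quad\kappa=(2\pi)^N\|\phi\|_2^2\,\max_{x\in\R^N}|x|^Np(x).
\]
\item There is $c_*=c_*(N,H)>0$ such that, almost surely, every $\nu\in\mathcal P(G(B))$ satisfies $\mathscr L(\nu)\ge c_*$.
\end{enumerate}
\end{theorem}

Part (i) applies to smooth densities and, when $N=1$, to $\phi=\mathbf 1_{[0,1]}$. For linear Brownian motion and this $\phi$ it gives $\mathscr L(\mu_G)=3/2$. In part (ii) the measure may depend on the path in any way. Hence the supremum defining $\dF G(B)$ is almost surely not attained, and the logarithm in \cite{FS18} cannot be improved by any choice of measure. To my knowledge these two facts are new even for Brownian motion.

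Our last theorem concerns the spectrum. Write $\Psi_\theta(x)=\min\{x+\theta d(1-H),\,x/H\}$.

\begin{theorem}\label{th:spec}
For every nonempty bounded Borel set $E\subset\R^N$ and $\theta\in(0,1]$, almost surely
\[
\Psi_\theta(\dF^\theta E)\le\dF^\theta G_E(B)\le\Psi_\theta(\dH E).
\]
If $E$ is a Salem set, then almost surely $\dF^\theta G_E(B)=\Psi_\theta(\dH E)$ for all $\theta$. In particular $\dF^\theta G(B)=\min\{N+\theta d(1-H),\,N/H\}$.
\end{theorem}

We do not determine the best constant $c_*$, nor the exact spectrum over sets which are not Salem. The main points of the proofs are as follows.
\begin{enumerate}
\item For every complex measure $\mu$ and every $z$, all moments of $\hat\mu_G(z)$ are controlled by the second one (Proposition \ref{pr:key}). The second moment is an explicit average of $|\hat\mu|^2$. This gives the lower bounds in Theorems \ref{th:main} and \ref{th:spec}.
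\item To compare moments we reveal $B$ one scale at a time, from coarse to fine. Martingales in the time variable were used for such integrals in \cite{CG16,FS18}. A martingale in the scale variable needs no ordering of $\R^N$ and treats all $H$ alike.
\item Given the coarse scales, $\hat\mu_G(z)$ is essentially a sum of independent blocks. A Gaussian approximation of these sums gives Theorem \ref{th:rate}(i), an analogue of the estimates of Salem and Zygmund \cite{SZ54} for random trigonometric polynomials.
\item For Theorem \ref{th:rate}(ii) we use Riesz products of the blocks to build one sequence of test functions which works for all $\nu$. The model is the classical proof of Sidon's theorem on lacunary series \cite[Chapter VI]{Z59}.
\end{enumerate}

\section{Preliminary results}

Throughout, $\langle x\rangle=1+|x|$, and the norm of a random variable in $L^q(\PP)$ is written $\|\cdot\|_q$. For $z=(\tau,\xi)$ we set
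\[
r=|\xi|^{1/H},\qquad\Lambda=|\tau|+r,\qquad\gamma=(N+5)/2 .
\]
Note that $|z|/2\le\Lambda\lesssim|z|^{1/H}$ when $|z|\ge2$.

\subsection{Decomposition into scales}

The following type of decomposition is standard in the theory of multiplicative chaos, see \cite{RV14}. Fix a radial $g\in C_c^\infty(\R^N)$ supported in $\{|x|\le1/2\}$, with $g\ge0$ and $\int g^2=1$. The function $k=g*g$ is positive definite, takes values in $[0,1]$, vanishes for $|u|\ge1$, and satisfies $1-k(u)\lesssim|u|^2$. For $j\in\Z$ let
\begin{equation}\label{Kj}
K_j(u)=c_0\int_{2^{-j-1}}^{2^{-j}}k(u/\ell)\,\ell^{2H-1}d\ell=2^{-2Hj}K_0(2^ju).
\end{equation}
By homogeneity we can choose $c_0$ so that $\sum_j(K_j(0)-K_j(u))=|u|^{2H}/2$. Let $Y_j$, $j\in\Z$, be independent smooth centered stationary Gaussian fields, each having $d$ independent coordinates with covariance $K_j$. Define
\[
L_J=\sum_{j<J}(Y_j-Y_j(0)),\qquad S_J=\sum_{j\ge J}Y_j,\qquad v_J=\sum_{j\ge J}K_j(0)=v_02^{-2HJ}.
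\]
Covering by unit cubes and using Gaussian tails, we have $\E\sup_{|t|\le x}(|Y_0|+|\nabla Y_0|)\lesssim\sqrt{\log(2+x)}$. By scaling, both series converge locally uniformly almost surely, and on any fixed ball
\begin{equation}\label{gradL}
\E\sup|\nabla L_J|\lesssim2^{(1-H)J}\sqrt J,\qquad J\ge1 .
\end{equation}
The field $L_J+S_J-S_J(0)$ does not depend on $J$ and is a fractional Brownian motion. Enlarging the probability space if necessary, we take it to be $B$. We also use the classical modulus of continuity \cite[Chapter 18]{K85}: almost surely, on every bounded set,
\begin{equation}\label{mod}
|B_t-B_s|\lesssim_\omega|t-s|^H\sqrt{\log(2+1/|t-s|)} .
\end{equation}

\subsection{Estimates for the second moment}

The density $p$ is radial, bounded and Lipschitz, and $p(x)\asymp\langle x\rangle^{-N-2H}$ by \cite{BG60}. Thus
\begin{equation}\label{pr}
p_r(x):=r^{-N}p(x/r)\asymp r^{2H}(r+|x|)^{-N-2H}.
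\end{equation}
We have $\E e^{i\xi\cdot(B_t-B_s)}=\hat p_r(t-s)$. Hence, for a finite complex measure $\mu$ and $\xi\ne0$,
\begin{equation}\label{sigma}
\sigma(z)^2:=\E|\hat\mu_G(z)|^2=\int|\hat\mu(w)|^2\,p_r(w-\tau)\,dw .
\end{equation}

\begin{lemma}\label{lem:var}
Suppose that $|\hat\mu(w)|^2\lesssim\langle w\rangle^{-\beta}$, where $\beta>0$ and $\beta\ne N$. Then for $|z|\ge2$,
\[
\sigma(z)^2\lesssim\Lambda^{-\beta}+(r/\Lambda)^{2H}\Lambda^{-\min\{\beta,N\}}.
\]
\end{lemma}

\begin{proof}
The case $\xi=0$ is the hypothesis. Otherwise, the region $|w|>\Lambda/2$ contributes $O(\Lambda^{-\beta})$ to \eqref{sigma}. If $|w|\le\Lambda/2$, then $r+|w-\tau|\ge\Lambda/2$, so $p_r(w-\tau)\lesssim r^{2H}\Lambda^{-N-2H}$. Finally $\int_{|w|\le\Lambda}\langle w\rangle^{-\beta}dw\lesssim\Lambda^{N-\min\{\beta,N\}}$.
\end{proof}

\subsection{Reduction to independent blocks}\label{s:blocks}

The rest of this section is needed only for Theorem \ref{th:rate}. Fix $\ep\in(0,1)$ and a bounded function $\phi\ge0$, supported in a ball $T$, with $|\hat\phi(w)|^2\lesssim\langle w\rangle^{-\beta}$ for some $\beta>N$. For a large integer $n$ put
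\[
R=2^n,\qquad J=\lceil\ep n\rceil,\qquad\rho=2^{-J}\asymp R^{-\ep},\qquad L=L_J,\qquad S=S_J,
\]
and write $\E_L$ for the conditional expectation given $L$. With $a=2\gamma/H$, our frequencies will lie in
\[
\mathcal Z_n=\{(\tau,\xi):\ |\tau|\le n^aR,\ \ n^{-a}R\le r\le n^aR\}.
\]
We write $x\lessapprox y$ if $x\le Cn^Cy$. A quantity is \emph{negligible} if it is $O(R^{-C})$ for every $C$. The letter $c$ denotes positive constants which may change from line to line. Such bounds are deterministic and uniform over $\mathcal Z_n$.

A \emph{block} is a cube $Q=\rho^{5/6}\mathbf k+[0,\rho^{5/6}-3\rho]^N$, $\mathbf k\in\Z^N$, which meets $T$. There are $O(\rho^{-5N/6})$ blocks, at mutual distance at least $3\rho$. The set $D_0=T\setminus\bigcup Q$ has measure $|D_0|\lesssim\rho^{1/6}$. For a Borel set $D$ let
\[
X_z(D)=R^{N/2}\int_De^{i(\tau\cdot t+\xi\cdot(L_t+S_t))}\phi(t)\,dt,\qquad X_z=X_z(T),
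\]
and set
\[
x_{z,Q}=X_z(Q)-\E_LX_z(Q),\qquad x_z=\sum_Qx_{z,Q}.
\]
Since $L+S=B+S_0$, where $S_0$ now denotes the value of $S$ at the origin, $|X_z|=R^{N/2}|\hat\mu_G(z)|$ for $d\mu=\phi\,dt$. The covariance of $S$ vanishes at distances $\ge\rho$. So, given $L$, the families $(x_{z,Q})_z$ are independent for distinct $Q$. Note also that $x_{-z,Q}=\overline{x_{z,Q}}$. By \eqref{gradL}, the events
\[
\Omega_n=\Big\{\sup_T|\nabla L|\le n^2\rho^{H-1}\Big\}\quad\text{satisfy}\quad\sum_n\PP(\Omega_n^c)<\infty .
\]

\begin{lemma}\label{lem:cov}
Let $z=(\tau,\xi)$ and $z'=(\tau',\xi')$ belong to $\mathcal Z_n$.
\begin{enumerate}
\item $\E_LX_z(D)$ is negligible and $\E_L|X_z(D)|^2\lessapprox|D|$. In particular $\E_L|X_z-x_z|^2\lessapprox\rho^{1/6}$.
\item If $|\xi-\xi'|\ge n\rho^{-H}$, then $\E_L[x_{z,Q}\overline{x_{z',Q}}]$ is negligible for every $Q$.
\item On $\Omega_n$ we have $\E_L|x_z|^2=(2\pi)^N\|\phi\|_2^2R^Np_r(\tau)+O(R^{-c})$. If $\xi=\xi'$ and $|\tau-\tau'|\ge\rho^{-1}$, then $\E_L[x_z\overline{x_{z'}}]=O(R^{-c})$ on $\Omega_n$.
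\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=\sum_{j\ge J}K_j$ and $v=K(0)\asymp\rho^{2H}$. From \eqref{Kj} we get $0\le K\le v$ and
\begin{equation}\label{vK}
v-K(u)\gtrsim\min\{|u|,\rho\}^{2H},\qquad0\le\tfrac12|u|^{2H}-(v-K(u))\lesssim\rho^{2H-2}|u|^2 .
\end{equation}
Since $v|\xi|^2\asymp(r\rho)^{2H}\ge R^c$, the bound $|\E_LX_z(D)|\lesssim R^{N/2}e^{-v|\xi|^2/2}$ is negligible. Next, with $u=t-s$,
\begin{equation}\label{cc}
\E_L[X_z(D)\overline{X_{z'}(D)}]=R^N\iint_{D\times D}e^{i(\tau\cdot t-\tau'\cdot s+\xi\cdot L_t-\xi'\cdot L_s)}e^{-\Theta(u)/2}\phi(t)\phi(s)\,dt\,ds,
\end{equation}
where
\[
\Theta(u)=K(u)|\xi-\xi'|^2+(v-K(u))(|\xi|^2+|\xi'|^2)\ge\tfrac12v|\xi-\xi'|^2 .
\]
Under the hypothesis of (ii) we get $\Theta\gtrsim n^2$, which proves (ii).

Now let $\xi=\xi'$. By \eqref{vK}, $e^{-\Theta(u)/2}$ is negligible for $|u|\ge n^{1/H}/r$. The ball $|u|\le n^{1/H}/r$ has volume $\lessapprox R^{-N}$, so (i) follows. For $u$ in this ball and on $\Omega_n$,
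\[
\big|e^{i\xi\cdot(L_t-L_s)}e^{-\Theta(u)/2}-\hat p_r(u)\big|\lesssim n^2\rho^{H-1}|\xi||u|+\rho^{2H-2}|\xi|^2|u|^2\lessapprox(R\rho)^{H-1}.
\]
Outside the ball $\hat p_r(u)$ is negligible too. Therefore \eqref{cc} gives, on $\Omega_n$,
\[
\E_L[X_z\overline{X_{z'}}]=R^N\int\hat\phi(\tau+w)\overline{\hat\phi(\tau'+w)}\,p_r(w)\,dw+O(R^{-c}).
\]
If $\tau=\tau'$, use Plancherel's theorem and the bound $|p_r(w-\tau)-p_r(\tau)|\lesssim r^{-N}(|w|/r)^{\alpha}$, with $0<\alpha<\min\{1,\beta-N\}$. If $|\tau-\tau'|\ge\rho^{-1}$, then one of $\tau+w$ and $\tau'+w$ has modulus at least $1/(2\rho)$. By Cauchy--Schwarz the main term is then $\lessapprox\rho^{(\beta-N)/2}$. In both cases (i) allows us to replace $X$ by $x$.
\end{proof}

\subsection{Gaussian approximation of maxima}

The next lemma is a simple form of results of Chatterjee \cite{C05} and of Chernozhukov, Chetverikov and Kato \cite{CCK13}.

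\begin{lemma}\label{lem:clt}
Let $W=\sum_kW_k$ be a finite sum of independent bounded centered random vectors in $\R^M$, $M\ge3$. Let $W^*$ be a centered Gaussian vector with the same covariance, and write $\max W$ for the largest coordinate. There is an absolute constant $C$ such that, for all $x\in\R$,
\[
\PP(\max W>x+2)\le\PP(\max W^*>x)+C(\log M)^{7/2}\sum_k\E|W_k|_\infty^3 .
\]
The same holds with $W$ and $W^*$ exchanged in the two probabilities.
\end{lemma}

\begin{proof}
The function $F(w)=\log_M\sum_jM^{w_j}$ lies between $\max w$ and $\max w+1$. Let $f=f_0(F-x-1)$, where $f_0$ is smooth and increases from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$. Then $\mathbf 1_{\{\max w>x+2\}}\le f(w)\le\mathbf 1_{\{\max w>x\}}$, and the third derivative of $f$ in a direction $h$ is $O((\log M)^2|h|_\infty^3)$. Replace the $W_k$, one at a time, by independent Gaussian vectors $W_k^*$ with the same covariances. By Taylor's formula each replacement changes $\E f$ by $O((\log M)^2\,\E[|W_k|_\infty^3+|W_k^*|_\infty^3])$. Finally $\E|W_k^*|_\infty^3\lesssim(\log M)^{3/2}\E|W_k|_\infty^3$.
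\end{proof}

\section{Proof of Theorem \ref{th:main}}

The key estimate is a Khintchine type inequality. No attempt is made to optimize the exponent $\gamma=(N+5)/2$.

\begin{proposition}\label{pr:key}
There is $C=C(N,H)$ such that, for every finite complex Borel measure $\mu$ on $\R^N$, every $z\in\R^{N+d}$ and every $q\ge2$,
\[
\|\hat\mu_G(z)\|_q\le Cq^{\gamma}\,\|\hat\mu_G(z)\|_2 .
\]
\end{proposition}

\begin{proof}
The case $\xi=0$ is trivial. Otherwise, absorb $e^{i\tau\cdot t}$ into $\mu$, note that $(\xi\cdot B_t)_t$ has the law of $(B^1_{rt})_t$, and dilate $\mu$. By \eqref{pr} and \eqref{sigma}, it is enough to take $d=1$ and show that
\begin{equation}\label{goal}
\Big\|\int e^{iB}d\mu\Big\|_q^2\lesssim q^{N+5}\int|\hat\mu(\tau)|^2\langle\tau\rangle^{-N-2H}d\tau .
\end{equation}

\step{1}{A martingale in the scale}
Fix $J\in\Z$ and let $V_j=Y_J+\dots+Y_j$, with $V_{J-1}=0$. Then
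\[
M_j=\E\Big[\int e^{iS_J}d\mu\,\Big|\,Y_J,\dots,Y_j\Big]=e^{-v_{j+1}/2}\int e^{iV_j}d\mu,\qquad j\ge J-1,
\]
is a bounded martingale converging to $\int e^{iS_J}d\mu$. Let $D_j=M_j-M_{j-1}$. Burkholder's inequality \cite{B88} states that $\|\sum D_j\|_q\le(q-1)\|(\sum|D_j|^2)^{1/2}\|_q$. Together with Minkowski's inequality it gives
\begin{equation}\label{burk}
\Big\|\int e^{iS_J}d\mu\Big\|_q\le e^{-v_J/2}|\mu(\R^N)|+q\Big(\sum_{j\ge J}\|D_j\|_q^2\Big)^{1/2}.
\end{equation}
As $J\to-\infty$ we have $v_J\to\infty$, and the left side tends to $\|\int e^{iB}d\mu\|_q$ by dominated convergence. So we need bounds on $\|D_j\|_q$ which are uniform in $J$.

\step{2}{Linearization}
We use the rotation argument of Maurey and Pisier \cite{P86}. Let $Y_j'$ be an independent copy of $Y_j$. By Jensen's inequality,
\[
\|D_j\|_q\le e^{-v_{j+1}/2}\Big\|\int e^{iV_{j-1}}\big(e^{iY_j}-e^{iY_j'}\big)d\mu\Big\|_q .
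\]
Join $Y_j$ to $Y_j'$ by the path $Y_j\cos\vartheta+Y_j'\sin\vartheta$, $0\le\vartheta\le\pi/2$. For each $\vartheta$, this field and its $\vartheta$-derivative have the joint law of $(Y_j,Y_j')$. Hence the last norm is at most $\frac\pi2\|\int Y_j'e^{iV_j}d\mu\|_q$. Given $V_j$, this integral is a centered Gaussian vector in $\mathbb C$. Its conditional second moment is
\[
\Gamma_j=\iint K_j(t-s)e^{i(V_j(t)-V_j(s))}d\mu(t)\,d\bar\mu(s)=c_0\int_{2^{-j-1}}^{2^{-j}}\ell^{2H-1-N}\int_{\R^N}|I(y,\ell)|^2dy\,d\ell,
\]
where we used $k=g*g$ and set $I(y,\ell)=\int g(\frac{t-y}\ell)e^{iV_j(t)}d\mu(t)$. Bounding $\|\Gamma_j\|_{q/2}$ by Minkowski's inequality, we obtain
\begin{equation}\label{Dj}
\|D_j\|_q^2\lesssim q\,e^{-v_{j+1}}\int_{2^{-j-1}}^{2^{-j}}\ell^{2H-1-N}\int_{\R^N}\|I(y,\ell)\|_q^2\,dy\,d\ell .
\end{equation}

\step{3}{Removing the smooth phase}
Let $m=N+2$ and $2^{-j-1}\le\ell\le2^{-j}$. For $1\le|\alpha|\le m$, the variable $\partial_x^\alpha[V_j(y+\ell x)]$ is centered Gaussian, with variance
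\[
\lesssim\ell^{2|\alpha|}\sum_{j'\le j}2^{2(|\alpha|-H)j'}\lesssim2^{-2Hj}.
\]
By H\"older's inequality, all $x$-derivatives of order at most $m$ of $g(x)e^{iV_j(y+\ell x)}$ have $L^q(\PP)$ norm $O(\lambda_j)$, where $\lambda_j=q^{m/2}(1+2^{-Hj})^m$. Fix $\chi\in C_c^\infty(\R^N)$ equal to $1$ on the support of $g$. Fourier inversion gives
\[
g(x)e^{iV_j(y+\ell x)}=\chi(x)\int A(\eta)e^{i\eta\cdot x}d\eta,\qquad\|A(\eta)\|_q\lesssim\lambda_j\langle\eta\rangle^{-m},
\]
uniformly in $y$ and $\ell$. Thus $I(y,\ell)=\int A(\eta)f_\eta(y)\,d\eta$, where
\[
f_\eta(y)=\int\chi\Big(\frac{t-y}\ell\Big)e^{i\eta\cdot(t-y)/\ell}d\mu(t)
\]
is deterministic and $\hat f_\eta(\tau)=\ell^N\hat\mu(\tau)\hat\chi(\eta-\ell\tau)$. By the inequalities of Minkowski and Cauchy--Schwarz, and then Plancherel's theorem,
\[
\int\|I(y,\ell)\|_q^2\,dy\lesssim\lambda_j^2\int\langle\eta\rangle^{-m}\int|f_\eta(y)|^2dy\,d\eta\lesssim\lambda_j^2\,\ell^{2N}\int|\hat\mu(\tau)|^2\langle\ell\tau\rangle^{-m}d\tau .
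\]

\step{4}{Conclusion}
Inserting this into \eqref{Dj} gives $\|D_j\|_q^2\lesssim q^{m+1}\int|\hat\mu(\tau)|^2w_j(\tau)\,d\tau$, with
\[
w_j(\tau)=e^{-v_{j+1}}(1+2^{-Hj})^{2m}\,2^{-(N+2H)j}\langle2^{-j}\tau\rangle^{-m}.
\]
Since $v_{j+1}\asymp2^{-2Hj}$, we have $\sum_{j\le0}w_j(\tau)\lesssim\langle\tau\rangle^{-m}$. Since $m>N+2H$, we have $\sum_{j>0}w_j(\tau)\lesssim\langle\tau\rangle^{-N-2H}$. Now \eqref{goal} follows from \eqref{burk}.
\end{proof}

We pass to an almost sure bound by the usual net argument, as in \cite{K85}.

\begin{lemma}\label{lem:as}
Let $\mu$ be a compactly supported probability measure satisfying the hypothesis of Lemma \ref{lem:var}. Almost surely, for all $|z|\ge2$,
\[
|\hat\mu_G(z)|^2\lesssim_\omega(\log|z|)^{2\gamma}\Big(\Lambda^{-\beta}+(r/\Lambda)^{2H}\Lambda^{-\min\{\beta,N\}}\Big).
\]
\end{lemma}

\begin{proof}
Take a $2^{-n\beta/H}$-net of $\{|z|\le2^{n+1}\}$ with at most $e^{Cn}$ points. Apply Proposition \ref{pr:key} with $q=(C+1)n$, Markov's inequality and the Borel--Cantelli lemma. Almost surely, for large $n$, we get $|\hat\mu_G|\lesssim n^\gamma\sigma$ on the net. The function $\hat\mu_G$ is Lipschitz with a square integrable random constant, so $\sigma$ is Lipschitz too. Hence $|\hat\mu_G(z)|\lesssim_\omega n^\gamma(\sigma(z)+2^{-n\beta/H})$ for $2^n\le|z|\le2^{n+1}$. There $2^{-n\beta/H}\lesssim\Lambda^{-\beta}$, and Lemma \ref{lem:var} finishes the proof.
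\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $0<\beta<\dF E$, and choose $\mu\in\mathcal P(E)$ with $|\hat\mu(\tau)|^2\lesssim\langle\tau\rangle^{-\beta}$. Multiplying $\mu$ by a smooth cutoff convolves $\hat\mu$ with a Schwartz function and preserves this bound. We may therefore assume that $\mu$ has compact support. By Lemma \ref{lem:as}, almost surely $|\hat\mu_G(z)|^2\lesssim_\omega|z|^{-\beta}(\log|z|)^{2\gamma}$ for $|z|\ge2$. Letting $\beta$ increase along a sequence gives $\dF G_E(B)\ge\dF E$.

The reverse inequality is deterministic, and its second half is the bound of \cite{FOS14,M15}. Suppose that $\nu\in\mathcal P(G_E(B))$ satisfies $|\hat\nu(z)|^2\lesssim|z|^{-\beta}$. Its projection $\mu$ to $\R^N$ belongs to $\mathcal P(E)$, with $\nu=\mu_G$ and $\hat\mu(\tau)=\hat\nu(\tau,0)$. So $\min\{\beta,N\}\le\dF E$. If $\beta>N$, then $\mu$ has a density $\phi\in L^2$, and
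\[
(2\pi)^N\|\phi\|_2^2=\int|\hat\nu(\tau,\xi)|^2d\tau\lesssim|\xi|^{N-\beta}\quad\text{for all }\xi\ne0,
\]
which is impossible. Hence $\beta\le\dF E$.
\end{proof}

\section{Proof of Theorem \ref{th:rate}}

We use the notation of Section \ref{s:blocks}, and $n$ is always assumed to be large.

\subsection{The constant for a fixed density}

Let $\mathcal A_n=\{R\le|z|\le2R\}$ and $\mathfrak m_n=\max_{\mathcal A_n}|z|^{N/2}|\hat\mu_G(z)|$. We prove that $\mathfrak m_n^2/\log R\to(N+dH)\kappa$ almost surely, which implies part (i). Fix $0<\ep<\min\{H,\kappa/3\}$.

\step{1}{Reduction to a finite set}
On $\mathcal A_n\setminus\mathcal Z_n$ either $r/\Lambda\lesssim n^{-a}$ or $|z|/\Lambda\lesssim n^{-a}$. By Lemma \ref{lem:as} and the choice of $a$, we have $|z|^{N/2}|\hat\mu_G(z)|\lesssim_\omega1$ on this set. The same lemma gives
\[
|\hat\mu_G(z)|\lesssim_\omega\langle z\rangle^{-N/2}\log^\gamma(2+|z|)\quad\text{for all }z.
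\]
As $\mu_G$ has compact support, $\hat\mu_G=\hat\mu_G*\varphi$ for a random Schwartz function $\varphi$. So $\nabla\hat\mu_G$ obeys the same bound. Let $F^+$ be a maximal $n^{-\gamma}$-separated subset of $\mathcal A_n\cap\mathcal Z_n$. Then $\#F^+\lessapprox R^{N+dH}$ and
\begin{equation}\label{net}
\mathfrak m_n\le\max_{z\in F^+}(|z|/R)^{N/2}|X_z|+O_\omega(1).
\end{equation}

\step{2}{Gaussian approximation}
Let $F\subset\mathcal A_n\cap\mathcal Z_n$ be deterministic with $\#F\le e^{Cn}$. Proposition \ref{pr:key} with $q=n$, together with Lemma \ref{lem:cov}(i), yields
\[
\Big\|\max_{z\in F}|X_z(D)|\Big\|_n\le(\#F)^{1/n}\max_{z\in F}\|X_z(D)\|_n\lessapprox|D|^{1/2}.
\]
Taking $D=D_0$ and then $D=Q$, we get
\begin{equation}\label{small}
\E\max_{z\in F}|X_z-x_z|\lessapprox\rho^{1/12},\qquad\sum_Q\E\max_{z\in F}|x_{z,Q}|^3\lessapprox\rho^{5N/12}.
\end{equation}
The first bound shows that $\max_F|X_z-x_z|\to0$ almost surely. Consider the vector
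\[
W_{z,\zeta}=(|z|/R)^{N/2}\re(\zeta x_z),\qquad z\in F,\quad\zeta^n=1 .
\]
Given $L$, let $W^*$ be centered Gaussian with the conditional covariance of $W$. We apply Lemma \ref{lem:clt} conditionally on $L$. By \eqref{small}, the expected error is summable in $n$.

On $\mathcal A_n\cap\mathcal Z_n$ we have $|z|/|\tau|\to1$ uniformly. Also $\E_Lx_z^2$ is negligible, by Lemma \ref{lem:cov}(ii) with $z'=-z$. So Lemma \ref{lem:cov}(iii) gives, on $\Omega_n$,
\begin{equation}\label{U}
\E_LW_{z,\zeta}^2=\tfrac12U(z)+o(1),\qquad U(z):=(2\pi)^N\|\phi\|_2^2\,|\tau/r|^Np(\tau/r)\le\kappa .
\end{equation}

\step{3}{Upper bound}
Take $F=F^+$. By \eqref{U} and a union bound, on $\Omega_n$,
\[
\PP\Big(\max W^*>\sqrt{(\kappa+\ep)(N+dH+\ep)\log R}\;\Big|\;L\Big)\lessapprox R^{-\ep}.
\]
Moreover $\max_F(|z|/R)^{N/2}|x_z|\le\max W/\cos(\pi/n)$. Step 2, \eqref{net} and the Borel--Cantelli lemma now give $\limsup\mathfrak m_n^2/\log R\le(\kappa+\ep)(N+dH+\ep)$ almost surely.

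\step{4}{Lower bound}
The set $\{1<|\tau|<3/2,\ \xi_1>0,\ U>\kappa-\ep\}$ is open and nonempty, so it contains a closed cube. The map $(\tau,\xi)\mapsto(R\tau,R^H\xi)$ preserves $U$ and sends this cube into $\mathcal A_n\cap\mathcal Z_n$. Let $F$ consist of the points of $\rho^{-1}\Z^{N+d}$ in the image. Since $\ep<H$, we have $\#F\asymp R^{N+dH-\ep(N+d)}$.

For distinct $z,z'\in F$, Lemma \ref{lem:cov} shows that $\E_L[x_z\overline{x_{z'}}]$ and $\E_L[x_zx_{z'}]$ are $o(1)$ on $\Omega_n$. Hence $\E_L(W^*_{z,1}-W^*_{z',1})^2\ge\kappa-2\ep$ there. We use two standard Gaussian inequalities \cite[Chapter 2]{AT07}. The Sudakov--Fernique inequality, comparing with independent variables of variance $(\kappa-2\ep)/2$, gives
\[
\E_L\max W^*\ge(1-o(1))\sqrt{(\kappa-2\ep)\log\#F}.
\]
By Gaussian concentration, $\max W^*$ falls below this mean by more than $\ep\sqrt{\log R}$ with conditional probability at most $R^{-\ep^2/(\kappa+\ep)}$. Step 2 and the Borel--Cantelli lemma yield, almost surely,
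\[
\liminf_{n\to\infty}\frac{\mathfrak m_n}{\sqrt{\log R}}\ge\sqrt{(\kappa-2\ep)(N+dH-\ep(N+d))}-\ep .
\]
Letting $\ep\to0$ along a sequence proves Theorem \ref{th:rate}(i). \qed

\subsection{The lower bound for all measures}

Projecting onto the graph of $B^1$ does not increase $\mathscr L$, so we may assume $d=1$. Take $\ep=3/4$, and fix $\phi\in C_c^\infty(\R^N)$ with $0\le\phi\le1$ and $\phi=1$ on $T_0=[-1,2]^N$. Fix also $\psi\in C_c^\infty(\R^N)$, supported in the unit ball, with $0\le\psi\le\psi(0)=(2\pi)^{-N}$. Thus $\int\hat\psi=1$.

Put $R'=n^aR$. Let $\Xi\subset[R^H,2R^H]$ be an $R^{7H/8}$-separated set of $m\asymp R^{H/8}$ points. From now on $z=(\tau,\xi)$ with $|\tau|\le R'$ and $\xi\in\Xi$, so that $z\in\mathcal Z_n$ and $r\asymp R$. To a family $f=(f_z)$ we associate the function
\[
\Phi[f](t)=\frac1m\sum_{\xi\in\Xi}\Phi_\xi[f](t),\qquad\Phi_\xi[f](t)=R^{-N/2}\int f_z\,e^{i(\tau\cdot t+\xi(L_t+S_t))}\psi(\tau/R')\,d\tau .
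\]
We shall construct a family $P$ which is small in $L^1$ and for which $\Phi[P]$ is close to $1$.

\step{1}{A reproducing formula}
By the definition of $X_z$,
\[
\Phi_\xi[\overline X](t)=\int R'^N\hat\psi(R'(t-s))\,e^{i\xi(B_t-B_s)}\phi(s)\,ds .
\]
By \eqref{mod}, this differs from $\phi(t)$ by $O_\omega((R/R')^H\sqrt n)$ for $t\in T_0$. Since $aH\ge1$, almost surely
\begin{equation}\label{repro}
\Phi[\overline X]\to1\quad\text{uniformly on }T_0 .
\end{equation}

\step{2}{Riesz products}
We have $p(\tau/R)\ge n^{-C}$. So Lemma \ref{lem:cov}(iii) and \eqref{pr} give $\E_L|x_z|^2\le C_1p(\tau/R)$ on $\Omega_n$, with $C_1=C_1(N,H)$. Define $\delta$ by $e^{C_1\delta}=2^{H/16}$, and set
\[
b=b(\tau)=\big(\delta n/p(\tau/R)\big)^{1/2},\qquad\text{so that}\quad1\le b\lessapprox1 .
\]
For $\zeta\in\{1,i\}$ let
\[
w^\zeta_{z,Q}=b\re(\zeta x_{z,Q}),\qquad\mathcal R^\zeta_z=\prod_Q(1+w^\zeta_{z,Q}),\qquad\mathcal N_z^\zeta=\mathcal R_z^\zeta-1-\sum_Qw^\zeta_{z,Q}.
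\]
Since $|x_{z,Q}|\le2R^{N/2}\rho^{5N/6}\lesssim R^{-N/8}$, we have $|w^\zeta_{z,Q}|\le1$. Thus $\mathcal R_z^\zeta\ge0$ and $\E_L\mathcal R_z^\zeta=1$. Products of the $w^\zeta_{z,Q}$ over distinct sets of blocks are conditionally orthogonal. Hence, on $\Omega_n$,
\begin{equation}\label{diag}
\E_L(\mathcal N_z^\zeta)^2\le\E_L(\mathcal R_z^\zeta)^2\le\exp\big(b^2\E_L|x_z|^2\big)\le R^{H/16}.
\end{equation}
Let $z'=(\tau',\xi')$ with $\xi'\in\Xi\setminus\{\xi\}$. Both $|\xi-\xi'|$ and $|\xi+\xi'|$ exceed $n\rho^{-H}$. By Lemma \ref{lem:cov}(ii), the numbers $c_Q=\E_L[w^\zeta_{z,Q}w^\zeta_{z',Q}]$ are negligible. Therefore
\begin{equation}\label{off}
\eta:=\prod_Q(1+|c_Q|)-1\quad\text{is negligible.}
\end{equation}
Using $\bar x=\re x+i\re(ix)$, we define
\begin{equation}\label{P}
P_z=\frac1b\sum_{\zeta\in\{1,i\}}\zeta\,(\mathcal R_z^\zeta-1)=\overline{x_z}+\frac1b\sum_{\zeta\in\{1,i\}}\zeta\,\mathcal N_z^\zeta .
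\end{equation}

\step{3}{The size of $P$}
Let
\[
\mathcal M_n=\sqrt n\,\frac{R^{-N/2}}m\sum_{\xi\in\Xi}\int_{|\tau|\le R'}|P_z|\,|\tau|^{-N/2}d\tau,\qquad\Delta^\zeta(\tau)=\frac1m\sum_{\xi\in\Xi}(\mathcal R_z^\zeta-1).
\]
By positivity, $|P_z|\le b^{-1}(2+\mathcal R^1_z+\mathcal R^i_z)$. Substituting $\tau=Ry$ gives
\[
\mathcal M_n\le\delta^{-1/2}\int_{|y|\le n^a}\big(4+|\Delta^1(Ry)|+|\Delta^i(Ry)|\big)\sqrt{p(y)}\,|y|^{-N/2}dy .
\]
By \eqref{diag} and \eqref{off}, $\E_L\Delta^\zeta(\tau)^2\lesssim R^{H/16}/m\lesssim R^{-H/16}$ on $\Omega_n$. The Borel--Cantelli lemma shows that almost surely
\begin{equation}\label{mass}
\limsup_{n\to\infty}\mathcal M_n\le C_2:=4\delta^{-1/2}\int_{\R^N}\sqrt{p(y)}\,|y|^{-N/2}dy .
\end{equation}
The integral is finite because $\sqrt{p(y)}\lesssim\langle y\rangle^{-N/2-H}$.

\step{4}{The nonlinear terms average out}
Let $\mathcal E_n=\Phi[P-\overline X]$. We claim that almost surely, for large $n$,
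\begin{equation}\label{err}
\|\mathcal E_n\|_{L^2(T_0)}\le R^{-c},\qquad|\mathcal E_n(t)-\mathcal E_n(t')|\le R^{C_3}|t-t'|^{H/2}\quad(t,t'\in T_0),
\end{equation}
with deterministic $c,C_3>0$. The second bound follows from \eqref{mass}, \eqref{mod} and the trivial estimates $|X_z|\lesssim R^{N/2}$ and $|z|\le R^2$.

For the first bound, Plancherel's theorem gives
\begin{equation}\label{planch}
\|\Phi_\xi[f]\|_{L^2(\R^N)}^2\lesssim R^{-N}\int_{|\tau|\le R'}|f_z|^2d\tau .
\end{equation}
With Lemma \ref{lem:cov}(i), this shows that $\E_L\|\Phi[\overline{x-X}]\|_{L^2}^2\lessapprox\rho^{1/6}$. By \eqref{P} it remains to treat $f=\mathcal N^\zeta/b$. We drop $\zeta$ from the notation. By \eqref{diag} and \eqref{planch}, $\E_L\|\Phi_\xi[f]\|_{L^2}^2\lessapprox R^{H/16}$ on $\Omega_n$.

Now let $\xi\ne\xi'$ and $t\in T_0$. Let $Q_t$ be a block nearest to $t$, so that all other blocks are at distance more than $\rho$ from $t$ and from $Q_t$. For $k=1,2$ put
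\[
\Pi_k(z)=\sum_{\#I\ge k,\ Q_t\notin I}\ \prod_{Q\in I}w_{z,Q},\qquad\text{so that}\quad\mathcal N_z=\Pi_2(z)+w_{z,Q_t}\Pi_1(z).
\]
Here $I$ runs over sets of blocks. Given $L$, the variables $\Pi_k(z)$ and $\Pi_{k'}(z')$ are jointly independent of $(S_t,w_{z,Q_t},w_{z',Q_t})$. By orthogonality $|\E_L[\Pi_k(z)\Pi_{k'}(z')]|\le\eta$, since only nonempty sets $I$ occur. Consequently
\[
\big|\E_L\big[\mathcal N_z\,\mathcal N_{z'}\,e^{i(\xi-\xi')S_t}\big]\big|\le4\eta .
\]
Integrating in $\tau$ and $\tau'$ and using \eqref{off}, we see that $\E_L\big[\Phi_\xi[f](t)\overline{\Phi_{\xi'}[f](t)}\big]$ is negligible. Thus, on $\Omega_n$,
\[
\E_L\|\Phi[f]\|_{L^2(T_0)}^2\lessapprox R^{H/16}/m\lesssim R^{-H/16}.
\]
Markov's inequality and the Borel--Cantelli lemma complete the proof of \eqref{err}.

\step{5}{Conclusion}
Fix an outcome for which \eqref{repro}, \eqref{mass} and \eqref{err} hold. These statements do not involve $\nu$. Let $\nu\in\mathcal P(G(B))$ satisfy $\mathscr L(\nu)<\lambda<\infty$, and let $\mu$ be its projection to $[0,1]^N$, so that $\nu=\mu_G$.

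Our frequencies satisfy $|z|\ge R^H$ and $\log|z|\le n$. So for large $n$ we have $|\hat\nu(z)|\le\sqrt{\lambda n}\,|\tau|^{-N/2}$, and therefore
\begin{equation}\label{pair}
\Big|\int\Phi[P]\,d\mu\Big|\le\frac{R^{-N/2}}m\sum_{\xi\in\Xi}\int_{|\tau|\le R'}|P_z||\hat\nu(z)|\,d\tau\le\sqrt\lambda\,\mathcal M_n .
\end{equation}
Let $\mu^h$ be the convolution of $\mu$ with a smooth compactly supported mollifier at scale $h=R^{-2(C_3+1)/H}$. We have $|\hat\mu(\tau)|^2=|\hat\nu(\tau,0)|^2\lesssim\langle\tau\rangle^{-N}\log(2+|\tau|)$, with a constant depending on $\nu$. Plancherel's theorem gives $\|\mu^h\|_{L^2}\lesssim n$. By \eqref{err},
\[
\Big|\int\mathcal E_n\,d\mu\Big|\lesssim\|\mathcal E_n\|_{L^2(T_0)}\|\mu^h\|_{L^2}+R^{C_3}h^{H/2}\longrightarrow0 .
\]
Together with \eqref{repro}, this shows that $\int\Phi[P]\,d\mu\to1$. From \eqref{mass} and \eqref{pair} we obtain $1\le\sqrt\lambda\,C_2$. This proves Theorem \ref{th:rate}(ii) with $c_*=C_2^{-2}$. \qed

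\section{Proof of Theorem \ref{th:spec}}

The statement for Salem sets follows from the two inequalities for rational $\theta$ and from monotonicity in $\theta$. We prove the two inequalities in turn.

\step{1}{Lower bound}
Let $0<\beta<\dF^\theta E$, and choose $\mu\in\mathcal P(E)$ with $\mathcal J_{\beta,\theta}(\mu)<\infty$. For $M\ge4$ we have
\begin{equation}\label{shell}
\int_{M/4\le|w|\le4M}|\hat\mu(w)|^{2/\theta}dw\lesssim M^{N-\beta/\theta},\qquad\int_{|w|\le M}|\hat\mu(w)|^2dw\lesssim M^{N-\beta}.
\end{equation}
The second bound follows from the first by H\"older's inequality on dyadic shells, since $\beta<N$.

Let $R\ge4$, $R\le|z|\le2R$, $\xi\ne0$ and $M=\max\{R,r\}$, so that $\Lambda\ge M/2$. By \eqref{pr}, we have $p_r(w-\tau)\lesssim M^{-N}$ for $|w|\le M/4$, and $p_r(w-\tau)\lesssim M^{2H}|w|^{-N-2H}$ for $|w|\ge4M$. These two regions contribute $O(M^{-\beta})$ to \eqref{sigma}. Jensen's inequality on the remaining region gives
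\[
\sigma(z)^{2/\theta}\lesssim M^{-\beta/\theta}+\int_{M/4\le|w|\le4M}|\hat\mu(w)|^{2/\theta}p_r(w-\tau)\,dw .
\]
We integrate first in $\tau$, using \eqref{shell} and $\int_{|\tau|\le2R}p_r(w-\tau)\,d\tau\lesssim(R/M)^N$, and then in $\xi$. By Proposition \ref{pr:key} with $q=2/\theta$,
\begin{align*}
\E\int_{R\le|z|\le2R}|\hat\mu_G(z)|^{2/\theta}dz&\lesssim R^N\int_{|\xi|\le2R}\max\{R,|\xi|^{1/H}\}^{-\beta/\theta}d\xi\\
&\lesssim R^N\big(R^{dH-\beta/\theta}+R^{d-\beta/(H\theta)}\big)\log R .
\end{align*}
Multiply by $R^{s/\theta-N-d}$ and sum over dyadic $R$. This shows that $\E\mathcal J_{s,\theta}(\mu_G)<\infty$ whenever $s<\Psi_\theta(\beta)$. It remains to let $s$ and $\beta$ increase along sequences.

\step{2}{Upper bound}
We use only \eqref{mod}. Write $e=\dH E$. First, $\dF^\theta G_E(B)\le\dH G_E(B)\le e/H$.

Next let $\nu=\mu_G\in\mathcal P(G_E(B))$ satisfy $\mathcal J_{s,\theta}(\nu)<\infty$. Fix $\alpha>e$ and $0<h<H$. There are arbitrarily large $R$ with $(\mu\times\mu)\{|t-t'|\le1/R\}\ge R^{-\alpha}$, since otherwise $\mu$ would have a finite energy of some order larger than $e$. For such $R$ and $|\xi|\le2R^h$,
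\[
\int|\hat\nu(\tau,\xi)|^2e^{-|\tau|^2/(2R^2)}d\tau=(2\pi)^{N/2}R^N\iint e^{-R^2|t-t'|^2/2}\cos(\xi\cdot(B_t-B_{t'}))\,d\mu(t)\,d\mu(t').
\]
By \eqref{mod}, the cosine is at least $1/2$ when $|t-t'|\le R^{-1}\log R$. The other pairs contribute less than any power of $R$, and so does the region $|\tau|>R\log R$ on the left. Thus
\[
\int_D|\hat\nu|^2dz\gtrsim R^{N-\alpha+dh},\qquad D=\{|\tau|\le R\log R,\ R^h\le|\xi|\le2R^h\}.
\]
The set $D$ is covered by $O(\log R)$ shells $\{M\le|z|\le2M\}$ with $R^h\le M\le2R\log R$. Its intersection with such a shell has volume $O(M^NR^{dh})$. By H\"older's inequality and $\mathcal J_{s,\theta}(\nu)<\infty$, the integral of $|\hat\nu|^2$ over this intersection is
\[
\lesssim(M^{N+d-s/\theta})^\theta(M^NR^{dh})^{1-\theta}=M^{N+\theta d-s}R^{dh(1-\theta)}.
\]
Comparing powers of $R$, and then letting $\alpha\downarrow e$ and $h\uparrow H$, we find
\[
N-e+\theta dH\le\max\{N+\theta d-s,\ H(N+\theta d-s)\}.
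\]
So either $s\le e+\theta d(1-H)$, or $s\le N-(N-e)/H\le e$. In both cases $s\le e+\theta d(1-H)$, which completes the proof. \qed

\end{document}
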